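\documentclass[reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\curve}{{\boldsymbol{c}}}
\newcommand{\chain}{{\mathcal{C}}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\title[A length-area proof of bounds for low Steklov eigenvalues]{A length-area proof of the lower bounds for low Steklov eigenvalues of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Hassannezhad, M\'etras and Perrin for the low Steklov eigenvalues of a finite volume hyperbolic surface with geodesic boundary. We sort the level curves of a function by homotopy class and measure each class in a flat cylinder. The argument treats all eigenvalues at once, and needs no thick-thin decomposition, gradient estimate or auxiliary eigenvalue problem. It also gives a stronger inequality, with an explicit constant and the optimal power of the Euler characteristic.
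\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable hyperbolic surface of finite volume, of genus $g$, with $p$ cusps, and bounded by $b\ge1$ closed geodesics $B_1,\dots,B_b$. We write $\chi=2-2g-b-p$ for its Euler characteristic and $\beta=\max_i|B_i|$ for its largest boundary length. The Dirichlet-to-Neumann map of $\Sigma$ sends a function on $\partial\Sigma$ to the outward normal derivative of its harmonic extension. Its eigenvalues
\[
0=\sigma_0(\Sigma)<\sigma_1(\Sigma)\le\sigma_2(\Sigma)\le\cdots\nearrow\infty
\]
are the Steklov eigenvalues of $\Sigma$. Those of index $k<b$, called low, become small when the boundary components can be separated from one another by short geodesics.

To measure this, call a finite union $\curve$ of disjoint simple closed geodesics a \emph{multi-geodesic}, and say that it is \emph{interior} if it avoids $\partial\Sigma$. Denote by $\chain_k$ the family of interior multi-geodesics whose complement has exactly $k+1$ components, all of which meet $\partial\Sigma$, and put
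\[
\ell_k:=\inf\{|\curve|:\curve\in\chain_k\},\qquad \inf\emptyset:=\infty,
\]
where $|\curve|$ is the total length.

Schoen, Wolpert and Yau \cite{SWY80} proved that the small Laplace eigenvalues of a closed hyperbolic surface are comparable to lengths of this kind, and Dodziuk and Randol \cite{DR86} gave another proof. For the Steklov problem, Perrin \cite{Per24} used a Cheeger-type inequality to get a lower bound of order $\ell_k^2$ on compact surfaces with short boundary. Hassannezhad, M\'etras and Perrin then reached the sharp order $\ell_k$.

\begin{theorem}[{\cite[Theorem 1.1]{HMP}}]\label{thm:HMP}
Let $K=b-1$ if $g\ge1$ or $p\ge2$, let $K=b-2$ if $(g,p)=(0,1)$, and let $K=b-3$ if $(g,p)=(0,0)$. For a universal constant $C>0$,
\[
\sigma_k(\Sigma)\ge\frac{C}{b|\chi|^3}\min\left\{\frac1{(1+\beta)^2e^{\beta}},\frac{\ell_k}{\beta}\right\},\qquad 0<k\le K,
\]
and
\[
\sigma_{K+1}(\Sigma)\ge\frac{C}{b\chi^2(1+\beta)^2e^{\beta}}.
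\]
\end{theorem}

The purpose of this article is to give a simpler proof of this theorem. What we obtain is the following stronger statement.

\begin{theorem}\label{thm:main}
For every $k\ge1$,
\[
\sigma_k(\Sigma)\ge\frac{1}{64\,b|\chi|}\min\left\{\frac1{(1+\beta)^2e^{\beta/2}},\frac{\ell_k}{k\beta}\right\}.
\]
In particular, Theorem \ref{thm:HMP} holds with $C=1/64$.
\end{theorem}

It is asked in \cite{HMP} whether the optimal power of $|\chi|$ in such a bound is $-1$. Theorem~\ref{thm:main} shows that it is; see Remark \ref{rem:sharp}.

The proof in \cite{HMP} follows the strategy of \cite{DR86}. It builds a thick-thin decomposition adapted to the boundary, controls a first eigenfunction on the thick part by gradient estimates along chains of balls, and distinguishes several cases according to its behaviour near the boundary. Higher eigenvalues are then reached through mixed Steklov-Neumann problems. A second approach is due to Chakradhar, Colbois and Hassannezhad \cite{CCH}. They combine a trace inequality with an extension of the Dodziuk-Randol bound to Neumann eigenvalues, and obtain
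\[
\sigma_k(\Sigma)\ge\frac{C(b,g)}{k}\min\{e^{-\beta/2},\ell_ke^{-\beta}\},\qquad 1\le k<b,
\]
for compact $\Sigma$. For large $\beta$ the first entry of this minimum is better than ours, but the second does not recover the term $\ell_k/\beta$ of Theorem \ref{thm:HMP}.

Our proof uses neither eigenfunctions nor any bound for the Laplacian. The closed level curves of a function are disjoint, so they determine at most $3|\chi|$ geodesics. The curves homotopic to one geodesic $\gamma$ fit conformally into a flat cylinder of circumference $|\gamma|$ and height $\pi$. Because this cylinder has area $\pi|\gamma|$, the coarea formula there bounds the energy from below linearly in $|\gamma|$, whereas in the hyperbolic metric it gives a quadratic bound.

The tools are classical. The computation in the cylinder is the length-area method \cite{Ahl73}, in the form that gives the upper bound $\pi/|\gamma|$ for the modulus of an annulus homotopic to $\gamma$; see Maskit \cite{Mas85}. Level curves are compared with geodesics, through Cheeger constants, in \cite{SWY80,Per24}. Extremal length was applied to small Laplace eigenvalues in \cite{GLN}, and capacities to Steklov eigenvalues in \cite{HS}. The successive cuts in Lemma \ref{lem:top} are a familiar device for the minimum $k$-cut problem on graphs \cite{SV95}, and the integration along normal segments in Step~3 of Proposition \ref{prop:key} is also used in \cite{HMP}.

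Section \ref{sec:pre} recalls the standard facts that we use and proves the length-area inequality. In Section \ref{sec:proof} we prove a topological lemma and a Poincar\'e inequality for two boundary components, and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

We write $|\cdot|$ both for the length of a curve and for the Lebesgue measure of a subset of $\mathbb R$. Closed geodesics are unoriented and may be components of $\partial\Sigma$.

\subsection*{Steklov problem}
Put $E(f,U)=\int_U|\nabla f|^2$ and $E(f)=E(f,\Sigma)$. This energy depends only on the conformal class of the metric. All we need about the spectrum is the min-max formula
\begin{equation}\label{eq:var}
\sigma_k(\Sigma)=\inf_{V}\,\sup_{0\ne f\in V}\frac{E(f)}{\int_{\partial\Sigma}f^2},
\end{equation}
in which $V$ runs over the subspaces of $H^1(\Sigma)$ of dimension $k+1$. The trace map $H^1(\Sigma)\to L^2(\partial\Sigma)$ is continuous. Since $\Sigma$ is complete, the space $C_c^\infty(\Sigma)$ of smooth functions with compact support, not required to vanish on $\partial\Sigma$, is dense in $H^1(\Sigma)$.

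\subsection*{Geodesics and collars}
We use the following textbook facts \cite[Chapters 1 and 4]{Bus92}. The last two come from the collar theorem, applied to the double of $\Sigma$.
\begin{itemize}
\item[(G1)] A simple closed curve is contractible, or homotopic into a cusp, or freely homotopic to a unique closed geodesic, which is simple. The geodesics obtained from disjoint curves are equal or disjoint.
\item[(G2)] A family of disjoint simple closed geodesics has at most $3|\chi|$ members, since it extends to a decomposition of $\Sigma$ into $|\chi|$ pairs of pants.
\item[(G3)] Two simple closed geodesics of length at most $1$ are equal or disjoint.
\item[(G4)] The neighbourhoods of $B_1,\dots,B_b$ of width $\arsinh(1/\sinh(\beta/2))$ are disjoint annuli. On each of them the metric is $\mathrm d\rho^2+\cosh^2\!\rho\dd s^2$, where $\rho$ is the distance to $B_i$ and $s$ is arclength on $B_i$.
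\end{itemize}
The width in (G4) exceeds $w:=e^{-\beta/2}<1$, because $\sinh w\le2w<1/\sinh(\beta/2)$.

\subsection*{Level curves}
Let $f\in C_c^\infty(\Sigma)$. A \emph{level circle} is a compact connected component of a level set of $f$ that contains no critical point and avoids $\partial\Sigma$. Level circles are simple closed curves, and distinct ones are disjoint. By (G1) and (G2), the closed geodesics homotopic to level circles form a disjoint family $\mathcal G$ with at most $3|\chi|$ members. For $t\in\mathbb R$, let $\curve_t$ be the union of those $\gamma\in\mathcal G$ that are homotopic to a level circle in $f^{-1}(t)$.

\begin{lemma}\label{lem:LA}
For every $f\in C_c^\infty(\Sigma)$,
\[
\int_{\mathbb R}\sqrt{|\curve_t|}\dd t\le\sqrt{3\pi|\chi|\,E(f)}.
\]
\end{lemma}

\begin{proof}
For $\gamma\in\mathcal G$, let $U_\gamma$ be the union of the level circles homotopic to $\gamma$. These sets are disjoint. The flow of $\nabla f/|\nabla f|^2$ gives each level circle a product neighbourhood made of level circles. Hence $U_\gamma$ is open, its components are annuli swept out by level circles, and the set $T_\gamma:=f(U_\gamma)=\{t:\gamma\subset\curve_t\}$ is open.

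The covering of $\Sigma$ associated with the cyclic group generated by $\gamma$ is a subset of
\[
\{\operatorname{Im}z>0\}/\langle z\mapsto e^{|\gamma|}z\rangle,
\]
which $\log z$ maps conformally onto the flat cylinder $(\mathbb R/|\gamma|\mathbb Z)\times(0,\pi)$. Each annulus of $U_\gamma$ has its core homotopic to $\gamma$, so it lifts to this covering. Choose one lift of each. The lifts are disjoint because their projections are. In this way $U_\gamma$ receives a conformal flat metric $h$ of area at most $\pi|\gamma|$. Its level circles are not contractible in the cylinder, so each has $h$-length at least $|\gamma|$. The coarea formula and the Cauchy-Schwarz inequality now give
\[
|\gamma|\,|T_\gamma|\le\int_{U_\gamma}|\nabla^h f|_h\dd A_h\le\sqrt{\pi|\gamma|\,E(f,U_\gamma)}.
\]
Since $\sqrt{|\curve_t|}\le\sum_{\gamma\subset\curve_t}\sqrt{|\gamma|}$ and $\#\mathcal G\le3|\chi|$, we conclude that
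\[
\int_{\mathbb R}\sqrt{|\curve_t|}\dd t\le\sum_{\gamma\in\mathcal G}\sqrt{|\gamma|}\,|T_\gamma|\le\sum_{\gamma\in\mathcal G}\sqrt{\pi E(f,U_\gamma)}\le\sqrt{3\pi|\chi|\,E(f)}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Given $L>0$, we say that $B_i$ and $B_j$ are \emph{$L$-linked} if they lie in the same component of $\Sigma\setminus\curve$ for every interior multi-geodesic $\curve$ with $|\curve|<L$. This is an equivalence relation, and we begin by counting its classes. Note that $\ell_k>0$, by (G2) and (G3).

\begin{lemma}\label{lem:top}
Let $k\ge1$ and $L=\min\{1,\ell_k/k\}$. Then there are at most $k$ classes of $L$-linked boundary components.
\end{lemma}

\begin{proof}
Otherwise, mark $k+1$ boundary components from different classes. Start with $\curve=\emptyset$. As long as two marked curves lie in the same component of $\Sigma\setminus\curve$, add to $\curve$ an interior multi-geodesic of length less than $L$ that separates them. By (G3), $\curve$ remains a multi-geodesic. Each step increases the number of components containing a marked curve. So after at most $k$ steps all marked curves are separated, and $|\curve|<kL\le\ell_k$.

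If a component of $\Sigma\setminus\curve$ contains no marked curve, delete from $\curve$ a geodesic along which it borders another component. Only these two components merge, so the marked curves stay separated. Repeating this, we arrive at an element of $\chain_k$ of length less than $\ell_k$, which is impossible.
\end{proof}

For $f\in H^1(\Sigma)$, let $\bar f_j$ denote the mean of $f$ over $B_j$.

\begin{proposition}\label{prop:key}
Let $B_i$ and $B_j$ be $L$-linked, with $|B_i|\le|B_j|$ and possibly $i=j$. Then every $f\in H^1(\Sigma)$ satisfies
\[
\int_{B_i}(f-\bar f_j)^2\le64\,|\chi|\,M\,E(f),\qquad\text{where}\quad M:=\max\left\{(1+\beta)^2e^{\beta/2},\frac\beta L\right\}.
\]
\end{proposition}

\noindent\textit{Sketch of the proof.} We push the boundary slightly inwards, to circles on which $f$ varies little. A level set that misses these circles and passes between the $i$-th and the $j$-th straightens to a multi-geodesic of length at least $\min\{L,|B_i|\}$. Lemma \ref{lem:LA} bounds the measure of the set of such levels, and hence the gap between the values of $f$ on the two circles.

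\begin{proof}[Proof of Proposition \ref{prop:key}]
By density we may take $f\in C_c^\infty(\Sigma)$. Write $E=E(f)$.

\smallskip
\noindent\textbf{Step 1. Circles near the boundary.}
By (G4) and averaging, there is $r\in(0,w)$ such that $\Gamma:=\{\dist(\cdot,\partial\Sigma)=r\}$ satisfies $\int_\Gamma|\nabla f|^2\le E/w$. This set consists of circles $\Gamma_1,\dots,\Gamma_b$ parallel to $B_1,\dots,B_b$, of total length at most $b\beta\cosh1\le2b\beta$. Therefore
\begin{equation}\label{eq:bad}
|f(\Gamma)|\le\int_\Gamma|\nabla f|\le\sqrt{2b\beta e^{\beta/2}E}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The levels in between.}
Let $J$ be the smallest interval containing $f(\Gamma_i)\cup f(\Gamma_j)$, and let $\lambda=\min\{L,|B_i|\}$. We claim that $|\curve_t|\ge\lambda$ for every regular value $t\ne0$ in $J\setminus f(\Gamma)$.

Let $\Sigma'=\{\dist(\cdot,\partial\Sigma)\ge r\}$. The set $Z=f^{-1}(t)\cap\Sigma'$ is compact and misses $\Gamma$, so it is a finite union of level circles. Give each point of $\Sigma'\setminus Z$ the sign of $f-t$, and give the strip between $B_m$ and $\Gamma_m$ the sign of $\Gamma_m$, for each $m$. This sign is locally constant on $\Sigma\setminus Z$ and changes across $Z$. As $t$ lies strictly between the intervals $f(\Gamma_i)$ and $f(\Gamma_j)$, the curves $B_i$ and $B_j$ have opposite signs. Hence every arc from $B_i$ to $B_j$ has odd intersection number with $Z$.

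Suppose that $|\curve_t|<\lambda$. Then $\curve_t$ contains neither $B_i$ nor $B_j$, and its interior geodesics do not separate $B_i$ from $B_j$, since these are $L$-linked. So some arc from $B_i$ to $B_j$ avoids $\curve_t$. By (G1), each circle of $Z$ can be homotoped off this arc: to a point, far into a cusp, or onto a geodesic of $\curve_t$. The intersection number modulo $2$ is a homotopy invariant, so this arc has even intersection number with $Z$. This contradiction proves the claim.

By Sard's theorem the claim covers almost every $t\in J\setminus f(\Gamma)$. Thus \eqref{eq:bad} and Lemma~\ref{lem:LA} give
\begin{equation}\label{eq:J}
|J|\le\sqrt{2b\beta e^{\beta/2}E}+\sqrt{3\pi|\chi|E/\lambda}.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Back to the boundary.}
On $\partial\Sigma$ write $f=u+v$, where, in the coordinates of (G4),
\[
u(s)=f(r,s),\qquad v(s)=-\int_0^r\partial_\rho f(\rho,s)\dd\rho .
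\]
On $B_i\cup B_j$ the function $u$ takes its values in $J$, so $|u-\bar u_j|\le|J|$ on $B_i$. The Cauchy-Schwarz inequality gives $\int_{\partial\Sigma}v^2\le rE\le E$, and then $|B_i|\,\bar v_j^2\le|B_j|\,\bar v_j^2\le E$. We apply the triangle inequality to $f-\bar f_j=v-\bar v_j+(u-\bar u_j)$, and then use \eqref{eq:J} and $b\le|\chi|+2\le3|\chi|$:
\begin{align*}
\|f-\bar f_j\|_{L^2(B_i)}&\le2\sqrt E+\sqrt{|B_i|}\,|J|\\
&\le\Big(2+\sqrt{2b\beta^2e^{\beta/2}}+\sqrt{3\pi|\chi|\max\{1,\beta/L\}}\Big)\sqrt E\\
&\le\big(2+\sqrt6+\sqrt{3\pi}\big)\sqrt{|\chi|ME}\;\le\;8\sqrt{|\chi|ME}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L=\min\{1,\ell_k/k\}$, so that
\[
M=\max\left\{(1+\beta)^2e^{\beta/2},\frac{k\beta}{\ell_k}\right\}.
\]
Choose a longest boundary component in each class of $L$-linked components. By Lemma~\ref{lem:top} at most $k$ are chosen, so every $(k+1)$-dimensional subspace of $H^1(\Sigma)$ contains a function $f\ne0$ with mean zero on all of them. Apply Proposition \ref{prop:key} to each $B_i$ and the chosen member $B_j$ of its class. Summing over $i$, we get
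\[
\int_{\partial\Sigma}f^2\le64\,b|\chi|\,M\,E(f),
\]
and the stated inequality follows from \eqref{eq:var}.

It remains to deduce Theorem \ref{thm:HMP}. In the three cases defining $K$ we have $|\chi|\ge b$, $|\chi|=b-1$ and $|\chi|=b-2$ respectively, so $K+1=\min\{b,|\chi|\}$. For $k\le K$ we therefore have $k\le|\chi|$, which gives the first inequality. Next, an element of $\chain_k$ cuts $\Sigma$ into $k+1$ pieces, each of which contains some $B_i$ and has Euler characteristic at most $-1$. This forces $k+1\le\min\{b,|\chi|\}$. Hence $\ell_{K+1}=\infty$, which gives the second inequality.
\end{proof}

We close with a remark on the dependence on $\chi$.

\begin{remark}\label{rem:sharp}
The power of $|\chi|$ in Theorem \ref{thm:main} cannot be improved. As noted in \cite{HMP}, surfaces with eigenvalues of order $1/|\chi|$ appear in \cite[Example 5.1]{BBHM}; here is a direct check. Fix a hyperbolic torus $S$ with two geodesic boundary components of length $1$, and a smooth function $\phi$ on $S$ equal to $0$ on one of them and to $1$ on the other. Glue $n$ copies of $S$ in a row. The resulting surface has $b=2$, $\beta=1$ and $|\chi|=2n$. By (G3), each of its simple closed geodesics of length at most $1$ lies in one copy of $S$, so $\ell_1$ is bounded below independently of $n$. The function equal to $\phi+m-1-n/2$ on the $m$-th copy has boundary values $\pm n/2$ and energy $nE(\phi,S)$. Hence $\sigma_1\le4E(\phi,S)/|\chi|$.
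\end{remark}

\end{document}
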